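\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ckt}{\mathcal{C}}
\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A Short Proof of the Lower Bound against\\ Homogeneous Non-Commutative Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Hrube\v{s} found an explicit $n$-variate polynomial of degree $d$ whose homogeneous non-commutative circuits need $\Omega(nd)$ non-scalar multiplications for $d\le n$, and $\Omega(nd\frac{\log n}{\log d})$ for $d\ge n$. We prove their theorem by a single induction over the gates. We define a weighted dimension which starts at one, grows by a factor of at most $1+2/n$ with each non-scalar multiplication, and has to reach $2^{\floor{d/2}}$. This gives the bound $nd/9$ for all $n,d>1$. A small change in the measure gives the same bound for unrestricted circuits, recovering a theorem of Shastri and Willumsgaard.
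\end{abstract}

\section{Introduction}

How many additions and multiplications does it take to compute a given polynomial? Arithmetic circuits make this question precise, and the main task of the area is to answer it with lower bounds for explicit polynomials. For about forty years, the benchmark for $n$ variables and degree $d$ was the $\Omega(n\log d)$ bound of Baur and Strassen \cite{Str73,BS83}.

This note concerns circuits whose variables do not commute. Their study goes back to Hyafil \cite{Hya77} and to Nisan \cite{Nis91}, who obtained exponential lower bounds for formulas from the rank of a coefficient matrix. Progress on circuits came much later. Chatterjee and Hrube\v{s} \cite{CH23} proved a bound of $\Omega(nd)$ for homogeneous circuits, with a logarithmic loss when $d>n$. Their argument combines a measure on intervals of positions, de Bruijn sequences, and a homogeneous non-commutative version of the Baur--Strassen theorem. Shastri \cite{Sha26} then treated circuits of low syntactic degree. For unrestricted circuits, Raz \cite{Raz26a} obtained $\Omega(d\sqrt n)$, and Shastri and Willumsgaard \cite{SW26} obtained $\Omega(nd)$. Exponential bounds are now known as well, but they rest on the much deeper Euclidean pricing theorem of OpenAI; see Raz \cite{Raz26b} and the work of Liu and of Sra cited there.

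The simplest earlier proof that we know of the theorem of Chatterjee and Hrube\v{s} is the one in \cite{SW26}. It separates the variables into two sets and attaches to each gate a spanning set for a space of coefficients. It then describes this set by paths in the circuit, expands the product associated with each path, counts the surviving terms by subsets of gates, and estimates the resulting binomial sum in two ranges of the parameters.

We keep one observation from \cite{Sha26,SW26}: the prefixes of a product $gh$ come either from prefixes of $g$, or from prefixes of $h$ multiplied by $g$. This lets the dimension of the space of prefixes double at every gate, which is why those papers go on to examine what the space consists of. Our point is that there is no need to examine it. If a polynomial of degree $k$ is counted as $(2/n)^k$ rather than as one, the factor $2$ becomes $1+2/n$, and the theorem follows at once. The spanning sets, the paths and the binomial estimates all drop out, with or without homogeneity. Weighting dimensions by degree is itself a classical device, familiar from the work of Golod and Shafarevich \cite{GS64}. The contribution here is thus a shorter proof, and the asymptotic bound is not new.

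\section{Notation and preliminaries}

Throughout, $\F$ is an arbitrary field and $x_1,\dots,x_n$ are non-commuting variables. A \emph{word} is a product of variables, the empty word being $1$. A \emph{polynomial} is a finite linear combination $f=\sum_u f_u u$ of words $u$, with coefficients $f_u\in\F$. It is \emph{homogeneous} if the words occurring in it have equal length.

We use the model of \cite{CH23}. A \emph{circuit} consists of \emph{input} gates, which hold variables or field elements, followed by a sequence of gates each computing the sum or the ordered product of two earlier gates. It computes $f$ if one of its gates does, and it is \emph{homogeneous} if all its gates compute homogeneous polynomials. A product is \emph{non-scalar} if neither factor is a constant. The number of such products is the \emph{non-scalar size} of the circuit.

For a polynomial $f$ and a word $w$, let
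\[
  f/w:=\sum_u f_{uw}\,u\,.
\]
In other words, we keep the terms of $f$ ending in $w$ and erase that ending. For example, $(x_1x_2+3x_2x_2+x_2x_1)/x_2=x_1+3x_2$. The map $f\mapsto f/w$ is linear and preserves homogeneity. For homogeneous $f$, these polynomials are the columns of Nisan's matrices \cite{Nis91}.

\section{Main results}

The hard polynomial is $\Pal_{n,d}$, the sum of all words of length $d$ in $x_1,\dots,x_n$ that read the same in both directions. It is homogeneous, and its coefficients can be read off in linear time. Versions of it are used in \cite{Nis91,Sha26,SW26}.

\begin{theorem}\label{thm:main}
For all $n,d>1$, a homogeneous circuit computing $\Pal_{n,d}$ has non-scalar size at least $nd/9$.
\end{theorem}

Since $\log n/\log d\le 1$ for $d\ge n$, this contains the main theorem of Chatterjee and Hrube\v{s} \cite[Theorem 2]{CH23} in both ranges of $d$ and over every field. Their separate results on single monomials and on ordered symmetric polynomials are not treated here.

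Theorem~\ref{thm:main} is proved in Section~\ref{sec:pal}. In Section~\ref{sec:general}, we show that the brevity of the proof does not depend on homogeneity.

\begin{theorem}[cf.\ \cite{SW26}]\label{thm:general}
The bound of Theorem~\ref{thm:main} holds for all circuits, homogeneous or not.
\end{theorem}

Only the constant can be improved, as we recall in Section~\ref{sec:ub}.

\begin{proposition}\label{prop:ub}
$\Pal_{n,d}$ has a homogeneous circuit of non-scalar size at most $nd$.
\end{proposition}

\section{Lower bounds against non-commutative circuits}

We begin with the measure. Put $z:=2/n$, so that $z\le 1$. Let $V$ be a vector space spanned by finitely many homogeneous polynomials, and let $V_k$ be its part of degree $k$. Define
\[
  \mu(V):=\sum_{k\ge 0} z^k\dim V_k\,.
\]
Like dimension, $\mu$ is monotone and subadditive. Multiplication by a non-constant homogeneous polynomial $g$ raises every degree by at least one, so $\mu(gV)\le z\,\mu(V)$. Hence
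\begin{equation}\label{eq:step}
  \mu(V+gV)\le (1+z)\,\mu(V)\,.
\end{equation}
We apply $\mu$ to the \emph{prefix space} of a circuit $\ckt$,
\[
  P(\ckt):=\spn\{f/w \;:\; \ckt \text{ computes } f,\ w \text{ is a non-empty word}\}\,.
\]

\begin{lemma}\label{lem:mu}
If $\ckt$ is homogeneous and has non-scalar size $s$, then $\mu(P(\ckt))\le(1+z)^s$.
\end{lemma}

\begin{proof}
We build $\ckt$ one gate at a time. With only the input gates present, the prefix space consists of constants and has measure at most $1$.

Let $V$ be the current prefix space. A sum or a scalar product leaves $V$ unchanged, because $f/w$ is linear in $f$. Consider a non-scalar product $gh$ and a non-empty word $w$. If $w$ has length at most $\deg h$, then
\[
  (gh)/w=g\cdot(h/w)\in gV\,.
\]
Otherwise $w=uv$, with $v$ of length $\deg h$ and $u$ non-empty, and
\[
  (gh)/w=h_v\cdot(g/u)\in V\,.
\]
So the new prefix space lies in $V+gV$. By \eqref{eq:step}, the measure grows by a factor of at most $1+z$.
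\end{proof}

\subsection{Lower bound for the palindrome polynomial}\label{sec:pal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ckt$ be a homogeneous circuit for $\Pal_{n,d}$ of non-scalar size $s$, and put $m:=\floor{d/2}\ge d/3$. Every word $u$ of length $m$ extends to a palindrome $uw$ of length $d$. As $w$ covers at least half of the positions, no other palindrome of length $d$ ends in $w$, and so $\Pal_{n,d}/w=u$. Thus $P(\ckt)$ contains all $n^m$ words of length $m$, and Lemma~\ref{lem:mu} gives
\begin{equation}\label{eq:final}
  2^m=z^m n^m\le\mu(P(\ckt))\le(1+z)^s\le e^{2s/n}\,.
\end{equation}
Therefore $s\ge\frac{\ln 2}{2}\,nm\ge nd/9$.
\end{proof}

\begin{remark}
The proof also shows which gates are needed. A product $gh$ multiplies the measure by at most $1+z^{\deg g}$, so the sum of $(2/n)^{\deg g}$ over the non-scalar products is at least $m\ln 2$. Hence a homogeneous circuit for $\Pal_{n,d}$ has either $\Omega(nd)$ products with a linear left factor, or $\Omega(n^2d)$ non-scalar products in total.
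\end{remark}

\subsection{Lower bound without homogeneity}\label{sec:general}

This subsection is not needed for Theorem~\ref{thm:main}. The prefix space of an arbitrary circuit need not split by degree, so we truncate it instead. Truncation is used for the same purpose in \cite{SW26}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $p_{\le k}$ be the polynomial $p$ with its terms of degree above $k$ deleted. For any finite-dimensional space $V$ of polynomials, replace $\mu$ by
\[
  \nu(V):=\max_{k\ge 0}\ z^k\dim\{p_{\le k}:p\in V\}\,.
\]
This is again monotone and subadditive, and $\nu(\F)=1$. If $g$ has no constant term, then $(gp)_{\le 0}=0$, and $(gp)_{\le k}$ is a linear function of $p_{\le k-1}$ for $k\ge1$. So $\nu(gV)\le z\,\nu(V)$, and $\nu$ satisfies \eqref{eq:step} for such $g$. Subtracting a constant from $g$ does not change $V+gV$, so $\nu$ satisfies \eqref{eq:step} for every $g$.

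In the proof of Lemma~\ref{lem:mu}, the two cases may now occur together. Sorting the terms of $gh$ according to whether the ending $w$ lies entirely within the word taken from $h$, we get
\[
  (gh)/w=g\cdot(h/w)+\sum_{w=uv,\ u\ne 1}h_v\cdot(g/u)\ \in\ V+gV\,.
\]
Hence $\nu(P(\ckt))\le(1+z)^s$ for every circuit $\ckt$ of non-scalar size $s$. If $\ckt$ computes $\Pal_{n,d}$, then $P(\ckt)$ contains all words of length $m$. Taking $k=m$ shows that \eqref{eq:final} holds with $\nu$ in place of $\mu$, and again $s\ge nd/9$.
\end{proof}

\section{Upper bound for the palindrome polynomial}\label{sec:ub}

Proposition~\ref{prop:ub} follows from the standard recursion for palindromes \cite{Nis91}. We have $\Pal_{n,0}=1$, $\Pal_{n,1}=x_1+\dots+x_n$, and
\[
  \Pal_{n,d}=\sum_{i=1}^n x_i\cdot\Pal_{n,d-2}\cdot x_i \qquad (d\ge 2)\,.
\]
The recursion is applied $\floor{d/2}$ times, each time with $2n$ products, and every intermediate result is homogeneous.

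\section{Open problems}

Two questions suggest themselves.

\begin{openproblem}
Determine the non-scalar complexity of $\Pal_{n,d}$ up to a factor of $1+o(1)$.
\end{openproblem}

\begin{openproblem}
Is there an equally short proof of an explicit lower bound growing faster than $nd$?
\end{openproblem}

In the first problem, the present gap is the constant factor between Theorem~\ref{thm:general} and Proposition~\ref{prop:ub}. The second calls for a different measure. The prefixes of a homogeneous polynomial of degree $d$ span a space of measure less than $2^d$, so Lemma~\ref{lem:mu} cannot give more than $O(nd)$.

\end{document}
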